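\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{A necessary and sufficient reciprocal Wald theorem for the Bianchi models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the potential $U$ of a Hyperextended Scalar Tensor theory becomes a cosmological constant, for expanding Bianchi models of every type and any matter obeying the strong and dominant energy conditions. If the effective Brans-Dicke parameter is at least $1/2$, then $U$ tends in the mean to $\Lambda>0$ if and only if the gravitational function $G$ and the scale factor $a$ satisfy $G^{-1}\sim\Lambda a^{-2}\int a^{-1}\int a^3$. For type $IX$ we also assume $Ga^2\to\infty$. Neither restriction can be removed. We give the exact condition for pointwise convergence and treat vanishing and unbounded potentials. We also prove isotropisation of types $I$ to $VIII$ for every Einstein frame potential lying above an exponential of slope less than $\sqrt2$, which settles a case left open by Rendall.
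\\
\\
Pacs: 04.50.Kd, 04.20.Ha, 98.80.Jk
\end{abstract}

\section{Introduction}\label{s1}
The subject of this work is to decide, from the expansion of a homogeneous Universe and from its gravitational function alone, whether the potential of a scalar tensor theory tends to a cosmological constant.

The observed acceleration of the Universe \cite{Per99} may be due to a true constant or to a potential $U$ which imitates one at late times. In Hyperextended Scalar Tensor theories (HST) \cite{TorVuc96}, $U$, the gravitational function $G$ and the Brans-Dicke function $\omega$ are all free functions of a scalar field $\phi$. Observations say little about their form, although for a light field they require an effective Brans-Dicke parameter larger than $4\times10^4$ today \cite{Ber03}. Results which hold for whole classes of these functions are therefore useful.

The natural geometrical setting is that of the Bianchi models. Wald \cite{Wal83} proved that a positive cosmological constant drives the expanding models of types $I$ to $VIII$ to a De Sitter state. Kitada and Maeda \cite{KitMae93} obtained isotropisation for exactly exponential potentials. Rendall obtained it for potentials with a positive lower bound \cite{Ren04} and for decaying potentials with $U_\phi/U\to0$ \cite{Ren05}. He left it open for potentials which are only asymptotically exponential \cite[section 7]{Ren05}. Bieli \cite{Bie06} allowed a non minimal coupling. For decaying potentials, he proved acceleration when the asymptotic slope is below $\sqrt{2/3}$, and isotropisation when it is zero. Other no-hair results with varying $G$ may be found in \cite{PimSte89,CapRit96,Guz97}.

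The reciprocal question was raised by Fay \cite{Fay03}, whose paper is our starting point. Let $e^\Omega$ be the mean scale factor and $H=\dot\Omega$. For types $I$ and $V$ with a perfect fluid, he gave three sufficient conditions for $U$ to tend to a non vanishing constant:
\begin{itemize}
\item[(F1)] $G$ has a non vanishing limit and $e^\Omega$ is asymptotically exponential;
\item[(F2)] $G$ decays as $t^{-2}$ and $e^\Omega$ is asymptotically a power law;
\item[(F3)] $G$ decays no faster than $t^{-2}$, the expansion is accelerated, $\Omega$ dominates $\ln G^{-1}$, and $H^2G^{-1}$ tends to a constant.
\end{itemize}
His argument differentiates asymptotic relations, which requires additional regularity. Later, Barrow and Shaw \cite{BarSha08} described the isotropic models with a constant vacuum energy, for solutions whose relevant logarithmic derivatives have limits. We know of no condition which is both necessary and sufficient.

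Our goal is to provide one. It involves the quantity
\begin{equation}\label{L2}
\Lambda_2(t)=G^{-1}(t)\,e^{2\Omega(t)}\left[\int_{t_0}^t e^{-\Omega(t_1)}\int_{t_0}^{t_1}e^{3\Omega(t_2)}\,dt_2\,dt_1\right]^{-1},
\end{equation}
which contains no derivative and does not refer to the Bianchi type or to the matter. We show that $U$, averaged over any fixed number of e-folds, tends to $\Lambda>0$ exactly when $\Lambda_2\to\Lambda$. No sign or monotonicity is assumed for $U$, and $G$ and $H$ may oscillate. Section \ref{s2} gives the field equations and our assumptions. Section \ref{s3} relates $U$ to quadratures of $G$ and $\Omega$ and exhibits a quantity which controls shear, curvature and matter whatever the potential. Section \ref{s4} contains two lemmas. In section \ref{s5} we derive the theorems and test their hypotheses on exact solutions.

\section{Field equations}\label{s2}
We consider a metric
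\[
ds^2=-dt^2+g_{ij}(t)\,\omega^i\omega^j ,
\]
not necessarily diagonal, where the $\omega^i$ are the invariant 1-forms of any Bianchi type. We put $e^{6\Omega}=\det g_{ij}$. We write $\sigma^2=\frac12\sigma_{ij}\sigma^{ij}$ for the shear and $R$ for the scalar curvature of the spatial sections. We need only one geometrical fact \cite{Wal83}:
\begin{equation}\label{curv}
R\le 2d\,e^{-2\Omega},
\end{equation}
with $d=0$ for types $I$ to $VIII$ and $d$ a positive constant for type $IX$.

With $K=G^{-1}$ and $Z=\omega/\phi$, the HST action is
\[
\int\left(K\,{}^{(4)}\!R-Z\phi_{,\mu}\phi^{,\mu}-U+16\pi L_m\right)\sqrt{-g}\,d^4x .
\]
The functions $K$, $Z$ and $U$ of $\phi$ are smooth. Let $\rho$ and $p$ be $8\pi$ times the matter density and mean pressure measured by the normal observers. The Hamiltonian constraint, the spatial trace of the metric equations, and the scalar field equation multiplied by $\dot\phi$ read
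\begin{align}
K\left(3H^2-\sigma^2+\tfrac12R\right)+3H\dot K&=\tfrac12Z\dot\phi^2+\tfrac12U+\rho,\label{f1}\\
-K\left(2\dot H+3H^2+\sigma^2+\tfrac16R\right)&=\tfrac12Z\dot\phi^2-\tfrac12U+\ddot K+2H\dot K+p,\label{f2}\\
\frac{d}{dt}\left(Z\dot\phi^2+U\right)+6HZ\dot\phi^2&=\dot K\left(6\dot H+12H^2+2\sigma^2+R\right).\label{f3}
\end{align}
The proofs use no other field equation. Throughout, we consider a $C^2$ solution defined for all $t\ge t_0$ and make the following assumptions.
\begin{itemize}
\item[(A1)] $-\rho/3\le p\le\rho$. This follows from the strong and dominant energy conditions. Tilt and anisotropic stresses are allowed.
\item[(A2)] $K>0$, $Z>0$ and $Z\ge\omega_0K_\phi^2/K$ for a constant $\omega_0\ge1/2$. For $K=\phi$ the last inequality means $\omega\ge\omega_0$. For constant $G$ it holds with any $\omega_0$.
\item[(A3)] The Universe expands without bound in Planck units: $N=\Omega+\frac12\ln K$ satisfies $\dot N>0$ and $N\to\infty$ as $t\to\infty$.
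\item[(A4)] For type $IX$ only, $Ge^{2\Omega}\to\infty$.
\end{itemize}
For types $I$ to $VIII$ with $U>0$, we shall see that (A3) follows from $H(t_0)>0$.

\section{The potential and the quadratures of $G$ and $\Omega$}\label{s3}
From now on a prime stands for $d/dN$. We define
\[
x=\frac{K'}{2K},\qquad E=K\dot N^2,\qquad X=\frac12Z\dot\phi^2+\frac{3\dot K^2}{4K},
\]
\[
D=d\,Ke^{-2\Omega},\qquad C=D-\tfrac12KR,\qquad S=K\sigma^2+C+\rho .
\]
Then $H=(1-x)\dot N$ and $D'=(4x-2)D$. By (\ref{curv}) and (A1), the three terms of $S$ are non negative. By (A4), $D\to0$. With $\kappa=2\omega_0+3\ge4$, (A2) gives
\begin{equation}\label{kin}
X\ge\kappa x^2E\ge4x^2E .
\end{equation}
The quantity $S$ is a version of the function of Moss and Sahni \cite{MosSah86}, also used in \cite{Ren04,Ren05,Bie06}. It bounds the departure $\Delta$ from a flat, isotropic and matter free model:
\begin{equation}\label{hair}
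\Delta\equiv\frac{\sigma^2+|R|+G\rho}{H^2}\le\frac{2(S+D)}{(1-x)^2E}.
\end{equation}

The constraint (\ref{f1}) becomes
\begin{equation}\label{e1}
3E+D=\tfrac12U+X+S .
\end{equation}
Next we introduce
\begin{equation}\label{W}
W=e^{-3\Omega}\frac{d}{dt}\left(e^{\Omega}\frac{d}{dt}e^{2N}\right)=2K(\dot H+3H^2)+5H\dot K+\ddot K=E'+(6-4x)E .
\end{equation}
Subtracting (\ref{f2}) from (\ref{f1}) extends to all types the expression of the potential given in \cite{Fay03}:
\begin{equation}\label{e2}
W=U+\tfrac43(C-D)+\rho-p,\qquad\mbox{so that}\qquad|W-U|\le\tfrac43(S+D).
\end{equation}
Subtracting three times (\ref{f2}) from (\ref{f1}) shows that $K$ times the last bracket of (\ref{f3}) equals $2U-Z\dot\phi^2-3\ddot K-9H\dot K+\rho-3p$. Hence (\ref{f3}) is equivalent to $\frac{d}{dt}(2X+U)=-12HX+(\dot K/K)(2U-2X+\rho-3p)$, that is
\begin{equation}\label{e3}
\left(X+\tfrac12U\right)'=-6X+4x\left(X+\tfrac12U\right)+x(\rho-3p).
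\end{equation}
Eliminating $U$ between (\ref{e1}) and (\ref{e2}) and using (A1), we get
\begin{equation}\label{e4}
E'=4xE-2X-2K\sigma^2-\tfrac23(C-D)-\rho-p\le4xE-2X-\tfrac23(S-D).
\end{equation}
Differentiating (\ref{e1}) and inserting (\ref{e3}) and the equality in (\ref{e4}), we get
\begin{equation}\label{e5}
S'=(4x-2)S-4K\sigma^2-(1+x)\rho-3(1-x)p .
\end{equation}

We can now justify the remark on (A3). Let $d=0$, $U>0$ and $H(t_0)>0$. Equation (\ref{e1}) does not require $\dot N\neq0$ and gives $3K\dot N^2>X\ge\dot K^2/K$. Thus $\dot N$ never vanishes, $|x|<\sqrt3/2$, and $\dot N$ has the sign of $H$. Since $W>0$, we also have $E'\ge-10E$. If $N$ were bounded, $\dot N=\sqrt{E/K}$ would then have a positive lower bound for all $t\geq t_0$, a contradiction.

The following inequalities will be used repeatedly:
\begin{align}
E'&\le\tfrac12E+D,\label{i1}\\
X+\tfrac23S&\le E-E'+\tfrac23D,\label{i2}\\
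E'+E&\le\tfrac13U,\label{i3}\\
W\le6E+D,&\qquad U\le6E+2D.\label{i4}
\end{align}
The first two follow from (\ref{e4}), since (\ref{kin}) gives $4xE\le2X+E/2$ and $4xE\le X+E$. The third follows from the second and (\ref{e1}). The last two follow from (\ref{W}), (\ref{e4}) and (\ref{e1}). Integrating (\ref{i1}) also yields
\begin{equation}\label{i5}
\sup_{[N,N+1]}E\le2E(N)+o(1)\qquad(N\to\infty).
\end{equation}

When $G$ varies, $S$ need not decrease. The product $ES$ behaves better. The right-hand side of (\ref{e5}) is affine in $p$. Evaluating it at $p=-\rho/3$ and $p=\rho$, and using $0\le\rho\le S$, we find
\[
S'\le S\max(4x-2,\;2x-2,\;6x-6).
\]
By (\ref{kin}) and (\ref{e4}), the factor $E$ adds $4x-2\kappa x^2$ to each of these three rates. The resulting quadratics in $x$ have maxima $8/\kappa-2$, $9/(2\kappa)-2$ and $25/(2\kappa)-6$. The first is the largest because $\kappa\ge4$. Therefore, \emph{whatever the potential},
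\begin{equation}\label{mono}
(ES)'\le-\mu ES-\tfrac23S(S-D),\qquad\mu=2-\frac8\kappa=\frac{4\omega_0-2}{2\omega_0+3}\ge0 .
\end{equation}
This is the origin of the value $1/2$ in (A2).

Finally we introduce the quadratures. For $t>t_0$, let
\[
A=\int_{t_0}^te^{3\Omega}dt,\qquad w=A'=\frac{e^{3N}}{K\sqrt E},\qquad\Lambda_1=\frac{e^\Omega}{A}\frac{d}{dt}e^{2N}=\frac{2Ew}{A}>0 .
\]
The definitions (\ref{L2}) and (\ref{W}) give the exact relations
\begin{equation}\label{q1}
\left(\frac1{\Lambda_2}\right)'=\frac2{\Lambda_1}-\frac2{\Lambda_2},
\end{equation}
\begin{equation}\label{q2}
(2Ew)'=wW,\qquad W=\Lambda_1+2E(\ln\Lambda_1)' .
\end{equation}
From (\ref{i4}) and (\ref{q2}) we deduce the one-sided bound
\begin{equation}\label{q3}
(\ln\Lambda_1)'\le3-\frac{\Lambda_1-D}{2E}.
\end{equation}
From (\ref{kin}) and (\ref{e4}) we deduce
\begin{equation}\label{q4}
\frac{w'}{w}=3-2x-\frac{E'}{2E}\ge3-4x+4x^2-\frac{D}{3E}\ge2-\frac{D}{3E}.
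\end{equation}
Consequently $b=E/\Lambda_1=A/(2w)$, which vanishes at $t_0$, obeys
\begin{equation}\label{q5}
b'\le\frac12-2b+\frac{D}{3\Lambda_1}.
\end{equation}

\section{Asymptotic estimates for the potential}\label{s4}
We say that a continuous function $f(N)$ tends to $\Lambda$ \emph{in the mean} if
\[
\sup_{0\le L\le1}\left|\int_N^{N+L}\big(f(s)-\Lambda\big)\,ds\right|\to0\qquad(N\to\infty).
\]
Its average over any fixed number of e-folds, however small, then tends to $\Lambda$. We shall use freely the following comparison: if $y'\le f-cy$ with a constant $c>0$, then $\limsup y\le c^{-1}\limsup f$. The same holds for the reversed inequalities with $\liminf$. We need two lemmas.

\begin{lemma}\label{l1}
Suppose that $0<\liminf E\le\limsup E<\infty$. Then $S\to0$ and $W-U\to0$, and $\int_N^{N+1}(X+|E'|)\,ds$ is bounded. If $\omega_0>1/2$, then $S+D=O(e^{-\mu N})$.
\end{lemma}
\emph{Proof.} Let $E_+=\sup E$ and $\eta>0$. For large $N$ we have $D\le\eta/(2E_+)$. Whenever $ES\ge\eta$, we then have $S\ge\eta/E_+\ge2D$, and (\ref{mono}) gives $(ES)'\le-\eta^2/(3E_+^2)$. So $ES$ falls below $\eta$ and stays there. Hence $ES\to0$ and $S\to0$, and $W-U\to0$ by (\ref{e2}).

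The bound on $\int X$ follows by integrating (\ref{i2}). The bound on $\int|E'|$ follows from $|E'|\le E+2D-E'$, which is a consequence of (\ref{i1}).

Let $\mu>0$. The computation leading to (\ref{mono}) shows that both $y=ES$ and $y=ED$ satisfy $y'\le[-\mu+2D/(3E)]\,y$. Since $D/E\to0$, $D$ decays exponentially. Thus $D/E$ is integrable, and the same inequality gives $y=O(e^{-\mu N})$. \hfill$\Box$

\begin{lemma}\label{l2}
Let $f\to0$ in the mean, and let $\chi>0$ satisfy $\chi'\ge\chi$ for large $N$. Then $\int_{N_0}^N\chi f\,ds=o(\chi(N))$ for any fixed $N_0$.
\end{lemma}
\emph{Proof.} Given $\eta>0$, choose $N_1$ such that, beyond $N_1$, $\chi'\ge\chi$ and $|\int f|\le\eta$ on every interval of length at most one. Cut $[N_1,N]$ at the points $N-k$, with $k$ an integer. By the second mean value theorem, the piece ending at $N-k$ contributes at most $\eta\chi(N-k)\le\eta e^{-k}\chi(N)$ in absolute value. The sum is at most $2\eta\chi(N)$. The integral over $[N_0,N_1]$ is a constant, whereas $\chi\to\infty$. \hfill$\Box$

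\section{Discussion}\label{s5}
We begin with \underline{vanishing and unbounded potentials} for types $I$ to $VIII$, so that $D=0$. By (\ref{q5}), $b\le1/4$ at all times. The function $y=E/\Lambda_2$ vanishes at $t_0$. By (\ref{i1}) and (\ref{q1}) it obeys $y'\le2b-\frac32y$, so $y\le1/3$. With (\ref{i4}) this gives
\begin{equation}\label{up}
U\le6E\le2\Lambda_2\qquad\mbox{for all }t>t_0 .
\end{equation}
In the other direction, (\ref{q3}) reads $(1/\Lambda_1)'\ge1/(2E)-3/\Lambda_1$. We apply the comparison to (\ref{q1}), to this inequality and to (\ref{i3}), and obtain
\begin{equation}\label{down}
\limsup\Lambda_2\le\limsup\Lambda_1\le6\limsup E\le2\limsup U .
\end{equation}
If $\Lambda_2\to0$, then $E\to0$ by (\ref{up}). Equations (\ref{e1}) and (\ref{i2}) give $0\le6E-U\le3(E-E')$, hence $\int_N^{N+1}|U|\,ds\to0$.

Suppose now that $U$ tends in the mean to a real number $\Lambda$. By (\ref{i3}), $(e^NE)'\le e^NU/3$. Lemma \ref{l2} with $\chi=e^N$ and $f=U-\Lambda$ then gives, for every Bianchi type,
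\begin{equation}\label{Eup}
\limsup E\le\Lambda/3 .
\end{equation}
In particular $\Lambda$ cannot be negative. If $\Lambda=0$ and $D=0$, then $\Lambda_2\to0$ by (\ref{down}). We have proved:

\begin{theorem}\label{t1}
For the Bianchi types $I$ to $VIII$, under (A1)--(A3),
\[
\tfrac12\limsup U\le\limsup\Lambda_2\le2\limsup U .
\]
Thus the potential is bounded above at late times if and only if $\Lambda_2$ is. It tends to zero in the mean if and only if $\Lambda_2\to0$. If $U\ge0$, this is also equivalent to $U\to0$.
\end{theorem}

As a second case, we consider \underline{potentials with an exponential lower bound}, again with $D=0$. Let
\[
\ell(t)=\int_{t_0}^t\sqrt{2X/K}\,dt=\int_{t_0}^t\left(\frac ZK+\frac{3K_\phi^2}{2K^2}\right)^{1/2}|\dot\phi|\,dt
\]
be the distance travelled by the canonically normalised scalar field of the Einstein frame. Then $\ell'^2=2X/E$. Assume that the Einstein frame potential satisfies $G^2U\ge c\,e^{-\lambda\ell}$. Here and below, $c$ and the $c_i$ are positive constants.

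Since $U>0$, we have $|x|<\sqrt3/2$. If $p\ge0$, or if $x=0$, equation (\ref{e5}) gives $S'\le(4x-2)S$, hence
\[
S/K^2\le c_1e^{-2N}.
\]
It remains to bound $\mathcal E=E/K^2$ from below. Equation (\ref{e4}) gives $(\ln\mathcal E)'\le-\ell'^2$, the relation which underlies the Lyth bound \cite{Lyt97}. Since $-\ell'^2\le\lambda^2-2\lambda\ell'$, we get
\[
\mathcal E\le c_2\,e^{\lambda^2N}e^{-2\lambda\ell}.
\]
But (\ref{i4}) gives $e^{-\lambda\ell}\le6\mathcal E/c$. So $\mathcal E\le c_3e^{\lambda^2N}\mathcal E^2$, that is $1/\mathcal E\le c_3e^{\lambda^2N}$. Therefore $S/E\le c_1c_3e^{-(2-\lambda^2)N}$, and (\ref{hair}) yields a direct Wald theorem:

\begin{theorem}\label{t2}
Consider a model of type $I$ to $VIII$ satisfying (A1), (A2) and $H(t_0)>0$, with either $p\ge0$ or $G$ constant. If $G^2U\ge c\,e^{-\lambda\ell}$ with $c>0$ and $0\le\lambda<\sqrt2$, then
\[
\frac{\sigma^2+|R|+G\rho}{H^2}=O\left(e^{-(2-\lambda^2)N}\right)\to0 .
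\]
\end{theorem}
For a minimally coupled field, $K=Z=1$ and $\ell\ge|\phi-\phi(t_0)|$. It is then enough that $U\ge c\,e^{-\lambda|\phi|}$, with no condition on the derivatives of $U$. The hypothesis holds in particular when $U>0$, $\phi\to+\infty$ and $\limsup(-U_\phi/U)<\sqrt2$. This is the case whose isotropisation was left open in \cite{Ren05}. The value $\sqrt2$ cannot be increased: for $U\propto e^{-\lambda\phi}$ with $\lambda>\sqrt2$, there is an open FLRW solution with $R/H^2=-6(1-2/\lambda^2)$ \cite{Hal87}.
\\

We come to the main case, a \underline{non vanishing cosmological constant}, for any Bianchi type. Suppose first that $\Lambda_2\to\Lambda>0$. We proceed in three steps.

\emph{Step 1: $\Lambda_1\to\Lambda$.} We use the classical one-sided Tauberian argument \cite{BGT87}, whose hypothesis is supplied here by the field equations. Integrating (\ref{q1}), we find for each $L>0$
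\begin{equation}\label{avg}
\int_N^{N+L}\frac{ds}{\Lambda_1}\to\frac L\Lambda .
\end{equation}
Put $\tilde\Lambda=\max(\Lambda_1,\Lambda/2)$. As soon as $D\le\Lambda/2$, (\ref{q3}) shows that $e^{-3N}\tilde\Lambda$ is non increasing. Thus $\Lambda_1\le e^{3L}\tilde\Lambda(N)$ on $[N,N+L]$, and (\ref{avg}) gives $\liminf\tilde\Lambda\ge e^{-3L}\Lambda$. Since $L$ is arbitrary, $\liminf\tilde\Lambda\ge\Lambda$, so $\tilde\Lambda=\Lambda_1$ at late times. Then $\Lambda_1\ge e^{-3L}\Lambda_1(N)$ on $[N-L,N]$, and (\ref{avg}) gives $\limsup\Lambda_1\le e^{3L}\Lambda$. We conclude by letting $L\to0$.

\emph{Step 2: Lemma \ref{l1} applies.} By (\ref{q5}) and step 1, $b$ is bounded, hence so is $E=b\Lambda_1$. Suppose that $E(N_k)\to0$ for some sequence $N_k\to\infty$. By (\ref{i5}), $E\to0$ uniformly on $[N_k,N_k+1]$. Then (\ref{q3}) forces $\ln\Lambda_1(N_k+1)-\ln\Lambda_1(N_k)\to-\infty$, contradicting step 1. So $\liminf E>0$.

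\emph{Step 3: $U\to\Lambda$ in the mean.} Let $\varepsilon=\ln(\Lambda_1/\Lambda)$, which tends to zero. Equation (\ref{q2}) may be written
\[
W-\Lambda=(\Lambda_1-\Lambda)+(2E\varepsilon)'-2E'\varepsilon .
\]
Each term on the right tends to zero in the mean, because $E$ and $\int_N^{N+1}|E'|\,ds$ are bounded. Since $W-U\to0$, the claim follows.

\emph{Conversely,} suppose that $U\to\Lambda>0$ in the mean. By (\ref{Eup}), $E$ is bounded. By (\ref{i4}) and (\ref{i5}), $\int_N^{N+1}U\,ds\le12E(N)+o(1)$, so $\liminf E\ge\Lambda/12$. Lemma \ref{l1} then shows that $W\to\Lambda$ in the mean, and (\ref{q4}) shows that $w'\ge w$ at late times. From (\ref{q2}) and Lemma \ref{l2},
\[
2Ew-\Lambda A=\mbox{const}+\int_{N(t_0)}^Nw\,(W-\Lambda)\,ds=o(w).
\]
Dividing by $2Ew$ gives $\Lambda_1\to\Lambda$. Then $\Lambda_2\to\Lambda$ by (\ref{q1}).

\emph{Pointwise convergence.} Assume that these equivalent properties hold. By Lemma \ref{l1} and the Cauchy-Schwarz inequality, for $L\le1$,
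\[
\ell(N+L)-\ell(N)\le\left(L\int_N^{N+1}\frac{2X}{E}\,ds\right)^{1/2}\le c_4\sqrt L .
\]
Along the solution, $U$ is a continuous function of $\ell$. If it is uniformly continuous in $\ell$, it is therefore uniformly continuous in $N$. For each fixed $L$, convergence in the mean provides a point of $[N,N+L]$ at which $U=\Lambda+o(1)$. Taking $L$ arbitrarily small, we get $U\to\Lambda$. Conversely, if $U\to\Lambda$, then $U$ is a continuous function of $\ell$ with a finite limit at the end of its range, so it is uniformly continuous.

Uniform continuity can also be guaranteed from the action alone. Suppose that, for some $\eta>0$,
\begin{equation}\label{slope}
|U_\phi|\left(\frac ZK+\frac{3K_\phi^2}{2K^2}\right)^{-1/2}\quad\mbox{is bounded on the set where }|U-\Lambda|\le\eta .
\end{equation}
This is a weak form of the slope condition of \cite{Ren04}. The truncation of $U$ to $[\Lambda-\eta,\Lambda+\eta]$ is then Lipschitz in $\ell$. The preceding argument shows that this truncation tends to $\Lambda$, hence so does $U$.

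Lastly, if $U\to\Lambda$, then (\ref{kin}) and (\ref{e1}) give $\limsup|x|\le\sqrt3/2$. Hence (\ref{hair}) and Lemma \ref{l1} control $\Delta$. We have obtained the \emph{reciprocal Wald theorem in necessary and sufficient form}:

\begin{theorem}\label{t3}
Consider a Bianchi model of any type satisfying (A1)--(A4), and let $\Lambda>0$.
\begin{itemize}
\item The potential tends to $\Lambda$ in the mean if and only if
\begin{equation}\label{law}
G^{-1}(t)\sim\Lambda\,e^{-2\Omega(t)}\int_{t_0}^te^{-\Omega(t_1)}\int_{t_0}^{t_1}e^{3\Omega(t_2)}\,dt_2\,dt_1\qquad(t\to\infty).
\end{equation}
\item It tends to $\Lambda$ pointwise if and only if (\ref{law}) holds and $U$ is uniformly continuous in $\ell$ along the solution. For a theory satisfying (\ref{slope}), $U\to\Lambda$ is equivalent to (\ref{law}) alone.
\item If $U\to\Lambda$, then $(\sigma^2+|R|+G\rho)/H^2\to0$. When $\omega_0>1/2$, this ratio is $O(e^{-\mu N})$ with $\mu=(4\omega_0-2)/(2\omega_0+3)$.
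\end{itemize}
\end{theorem}

Let us apply these results to the regimes of \cite{Fay03}. If $G\to G_0>0$ and $e^\Omega\sim c\,e^{\alpha t}$ with $\alpha>0$, then $\Lambda_2\to6\alpha^2/G_0$. If $e^\Omega\sim c\,t^m$ with $m>0$ and $K\sim K_0t^n$, then
\[
\Lambda_2\sim2(m+1)(3m+1)K_0\,t^{n-2}.
\]
For $n=2$, this gives the limit in the mean of the potential. For types $I$ to $VIII$, the potential vanishes in the mean if $n<2$ and is unbounded if $n>2$. Thus (F1) and (F2) are special cases of (\ref{law}), and their asymptotic forms no longer need to be differentiated.

As for (F3), suppose that $H\sqrt K\to v>0$ and, in addition, that $d\sqrt K/dt$ has a finite limit $u$, necessarily non negative. Then $\sqrt E\to u+v$ and $x\to u/(u+v)$. Lemma \ref{l1} and (\ref{W}) give the limit in the mean $\Lambda=2(u+v)(u+3v)$. For isotropic models with constant $U$, these regular regimes are those of \cite{BarSha08}. They include extended inflation \cite{LaSte89}, where $K\propto t^2$ and $e^\Omega\propto t^{\omega_0+1/2}$. There the curvature scale $e^{-2\Omega}/H^2$ decays exactly as $e^{-\mu N}$.

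We now give four exact solutions without matter which delimit Theorem \ref{t3}. The first two use the usual reconstruction method \cite{BEPS00} for flat FLRW models. Choose functions $E(N)>0$ and $x(N)>0$, with $E$ bounded, such that $X\equiv2xE-E'/2\ge4x^2E$. Put
\[
K=\phi=e^{2\int x\,dN},\qquad dt=\sqrt{K/E}\,dN,\qquad2\omega+3=\frac{X}{x^2E},\qquad U=6E-2X .
\]
Since $\phi$ increases, $\omega$ and $U$ are functions of $\phi$. Equations (\ref{e1}), (\ref{e2}) and (\ref{e3}) hold with $S=D=0$, and they are here the complete field equations. Assumptions (A1)--(A3) are satisfied.

\emph{(a) Conditions (F1)--(F3) are not exhaustive.} For $N\ge1$ take
\[
E=1+\frac{2+\sin\ln N}{100},\qquad x=\frac{E'+6(E-1)}{4E}.
\]
Then $X=3(E-1)\ge0.03$ and $0.05\le4xE\le0.19$, so $4x^2E<X$. The potential is the constant $U=6$, and (\ref{law}) holds. However $G\to0$, and $H^2K=(3-E)^2/(4E)+O(1/N)$ has no limit. Moreover, $d\sqrt K/dt=x\sqrt E$ lies between two positive constants, so $\ln t=N\bar x+O(1)$ with $\bar x=N^{-1}\int_1^Nx\,ds$. Now $d\bar x/d\ln N=x-\bar x$, and $x$ is asymptotic to a non constant periodic function of $\ln N$. Hence $\bar x$ has no limit, and neither has $\Omega/\ln t=1/\bar x-1+o(1)$. None of the three conditions holds.

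\emph{(b) Condition (F3) alone is not sufficient.} Let
\[
u(N)=\frac1{20}\sum_{k\ge1}\frac1{\cosh(N-k^2)},\qquad E=(1+u)^2,\qquad x=\frac u{1+u}.
\]
We have $0<u<1/3$ and $|u'|\le u$, so $X=(1+u)(2u-u')\ge4u^2=4x^2E$. Here $H^2K=1$, $d\sqrt K/dt=u$ and $\dot H+H^2=(1-u)H^2>0$. Moreover $K\to\infty$, $K=O(t^2)$ and $\ln K=O(\sqrt N)=o(\Omega)$. So (F3) holds, with $G$ and $H$ both monotonic. Nevertheless $U=2(1+u)(3+u+u')$ exceeds $6$ by a fixed amount on the intervals $[k^2,k^2+1]$ and tends to $6$ on the intervals $[k^2+k,k^2+k+1]$. It has no limit, even in the mean.

\emph{(c) Uniform continuity is needed for pointwise convergence.} Take a flat FLRW model with $K=Z=1$ and $t\ge3$. Let $X(t)$ be the sum of $(t\ln t)^{-2}$ and of smooth bumps of height $1$ and width $k^{-3}$ centred on the integers $k\ge4$. Then $H=1+\int_t^\infty X\,dt$, $\dot\phi=\sqrt{2X}$ and $U=6H^2-2X$ define a potential and a solution. Since $tX$ is integrable, $e^\Omega\sim c\,e^t$, and (\ref{law}) holds with $\Lambda=6$. Yet $\liminf U=4$.

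\emph{(d) The bound $1/2$ in (A2) is optimal, and (A4) cannot be dropped.} The Brans-Dicke theory with a constant $\omega>0$ has the FLRW solution
\[
e^\Omega=t,\qquad K=\phi=K_0t^2,\qquad R=\frac{6(2\omega-1)}{t^2},\qquad U=4(2\omega+3)K_0,
\]
a regime already noted in \cite{BarSha08}. The potential is constant, but $\Lambda_2\to16K_0$, which differs from $U$ unless $\omega=1/2$. For $\omega<1/2$ the model is of type $V$ and only the bound $\omega_0\ge1/2$ fails. For $\omega>1/2$ it is of type $IX$ and only (A4) fails.
\\

To summarise, a potential which mimics a cosmological constant fixes the late time gravitational function in terms of the expansion history through (\ref{law}). Conversely, this law forces the potential to approach that constant in the mean. The Bianchi type, the matter content and the forms of the coupling functions all drop out of the criterion. The only restriction on the couplings, which was not made in \cite{Fay03}, is (A2). It is far weaker than the solar system bound for a light field, although it must hold at all late times. We have assumed that the solution exists for all future times, and our proofs rely on homogeneity. Whether (\ref{law}) survives for suitable spatial averages in inhomogeneous models remains open.

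\end{document}
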